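\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Otil}{\tilde{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Simpler Dynamic Spanners with Constant Recourse\\ via Maximal Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Saranurak, and Sukprasert [ESA'22] proved two theorems on
low-recourse dynamic spanners against an adaptive adversary. One maintains a
$(2k-1)$-spanner with $O(n^{1+1/k}\log n)$ edges and $O(\log n)$ amortized
recourse. The other, whose proof fills most of their paper, maintains a
$3$-spanner with $\Otil(n^{1.5})$ edges, $\Otil(1)$ amortized recourse, and
$\Otil(\sqrt n)$ worst-case update time. It has since been simplified and
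repaired, but every proof we know analyzes a random process under adaptive
attack.

We give an elementary proof of the $3$-spanner theorem that uses no
probability and no amortization. The algorithm keeps a maximal packing of
edge-disjoint paths of length two. The result is also stronger: the algorithm
is \emph{deterministic}, and it has size $O(n^{1.5})$, \emph{worst-case}
recourse $O(1)$, and worst-case update time $O(\sqrt n)$. We also prove the
theorem for general $k$ in a few lines and without its logarithmic factors,
using an argument that Kyng, Meierhans, and Z\"ocklein [ICALP'25] gave for
logarithmic stretch.
\end{abstract}

\section{Introduction}

A dynamic algorithm often runs inside a loop that computes the next update
from the last output. The algorithm then faces an \emph{adaptive adversary},
and guarantees proved for a fixed update sequence may fail. One remedy is to
show that the algorithm's random choices remain useful after they have been
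observed. Another is to make no random choices. This paper shows that for
low-recourse spanners the second remedy is the easier one.

Let $G=(V,E)$ be a simple, unweighted, undirected graph on $n$ vertices. A
subgraph $H$ is an \emph{$\alpha$-spanner} of $G$ if
$\dist_H(u,v)\le\alpha\cdot\dist_G(u,v)$ for all $u,v\in V$. It is enough to
check this when $(u,v)$ is an edge of $G$. In the \emph{fully dynamic spanner}
problem, $G$ starts with no edges and changes by edge insertions and
deletions, and we must keep a sparse spanner of it. The \emph{recourse} of an
update is the number of edges that enter or leave $H$.

Against an oblivious adversary, a $(2k-1)$-spanner with $\Otil(n^{1+1/k})$
edges can be maintained in polylogarithmic amortized time
\cite{BKS12,FG19}.\footnote{The notation $\Otil$ suppresses factors
polylogarithmic in $n$.} The early algorithms for an adaptive adversary needed
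either amortized time proportional to the maximum degree $\Delta$ \cite{AFI06}
or polylogarithmic stretch \cite{BvdB22}. Bhattacharya, Saranurak, and
Sukprasert \cite{BSS22} showed that small stretch is compatible with small
recourse. Their Theorem~1 handles every stretch $2k-1$ in polynomial time.
Their Theorem~2 adds $\Otil(\sqrt n)$ worst-case update time for stretch $3$.
Table~\ref{tab:results} lists the bounds.

The second theorem is the hard one. Its original proof combines proactive
resampling, a job--machine abstraction, stochastic domination, and rebuilding
in the background. Fine, Kaplan, and Stemmer \cite{FKS25} simplified it by
proving that plain uniform resampling already has small total recourse against
an adaptive adversary. Haeupler and Paramonov \cite{HP26} gave a
counterexample to the load lemma used in \cite{BSS22}, and recovered the
theorem with a different resampling scheme. All three arguments bound the
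total cost of a random assignment that the adversary can watch. This suggests
a question.
\begin{center}
\emph{Does a fast $3$-spanner with small recourse need randomness at all?}
\end{center}

It does not. We prove both theorems of \cite{BSS22} by one plan: keep a
\emph{maximal} feasible set, and discard a member only when the adversary
destroys it. Feasibility bounds the size, and maximality bounds the stretch.
The first theorem serves as a warm-up.

\begin{theorem}\label{thm:general}
For every integer $k\ge1$, a deterministic algorithm maintains a
$(2k-1)$-spanner with at most $n\lceil n^{1/k}\rceil$ edges of a fully dynamic
graph. Each update takes polynomial time, and the first $U$ updates have total
recourse at most $U$.
\end{theorem}

This is \cite[Theorem~1]{BSS22} with both logarithmic factors removed. The
proof needs neither their argument about the greedy order nor their reduction
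to the decremental case. The shortcut is due to Kyng, Meierhans, and
Z\"ocklein \cite{KMZ25}, who describe it for stretch $2\log n$. We only write
it out for general $k$, and claim no simplification over their version. The
new proof in this paper is that of the next theorem.

\begin{theorem}\label{thm:three}
A deterministic algorithm maintains a $3$-spanner with at most
$2n\lceil\sqrt n\rceil$ edges of a fully dynamic graph. Every update has
recourse at most $7$ and takes $O(\min\{\Delta,\sqrt n\})$ time, where
$\Delta$ bounds the maximum degree.
\end{theorem}

A deterministic guarantee holds against every adversary, so
Theorem~\ref{thm:three} implies \cite[Theorem~2]{BSS22}. It also implies the
deterministic time bound of \cite[Theorem~3]{BSS22}, and it settles, for
stretch $3$, the question on worst-case recourse raised at the end of that
paper.

Our starting point is the construction of Grossman and Parter \cite{GP17}, as
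adapted in \cite{BSS22}. It splits $V$ into buckets, and joins two vertices of
a bucket by a \emph{witness} path of length two whenever they have a common
neighbor. One edge can lie on about $\sqrt n$ witnesses, so one deletion can
destroy that many. Randomness was used to keep this from happening often. We
instead require the witnesses to be \emph{edge-disjoint}, so that a deletion
destroys at most one. Some pairs are then left without a witness, but
Lemma~\ref{lem:static} shows that the spanner never needs those pairs.

The buckets, partners, witnesses, and lists of two-edge paths all come from
\cite{GP17,BSS22}. The idea of keeping a congested edge in the spanner while
barring it from further detours appears in \cite{KMZ25}; our packing can be
seen as a version with congestion one. We repair the packing in the folklore
way that one repairs a maximal matching.

\begin{table}[t]
\centering\footnotesize
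\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Source} & \textbf{Stretch} & \textbf{Size} & \textbf{Recourse}
 & \textbf{Worst-case time} & \textbf{Det.?}\\
\hline\hline
\cite[Thm.~1]{BSS22} & $2k-1$ & $O(n^{1+1/k}\log n)$ & $O(\log n)$ amortized
 & $\poly(n)$ & yes\\
Theorem~\ref{thm:general}, after \cite{KMZ25} & $2k-1$ & $O(n^{1+1/k})$
 & $1$ amortized & $\poly(n)$ & yes\\
\hline
\cite[Thm.~2]{BSS22}, \cite{FKS25,HP26} & $3$ & $\Otil(n^{1.5})$
 & $\Otil(1)$ amortized & $\Otil(\sqrt n)$ & no\\
\cite[Thm.~3]{BSS22} & $3$ & $O(n^{1.5})$ & at most the time
 & $O(\min\{\Delta,\sqrt n\}\log n)$ & yes\\
\textbf{Theorem~\ref{thm:three}} & $3$ & $O(n^{1.5})$ & $O(1)$ worst-case
 & $O(\min\{\Delta,\sqrt n\})$ & yes\\
\hline
\end{tabular}
\caption{Fully dynamic spanners of small stretch against an adaptive
adversary.}
\label{tab:results}
\end{table}

\runin{Organization.}
Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and
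Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The two sections are
independent, and neither relies on an outside result.

\section{Deterministic Spanner with Constant Amortized Recourse}
\label{sec:general}

We keep a maximal subgraph that has no cycle of length at most $2k$, using the
greedy rule of Alth\"ofer et al.~\cite{ADDJS93}.

\runin{The Algorithm.}
An edge deleted from $G$ is also deleted from $H$. After every update, while
some edge $(u,v)$ of $G$ has $\dist_H(u,v)\ge2k$, add it to $H$. Additions
never increase distances, so one pass over $E$ suffices, with one
breadth-first search per edge.

\runin{Analysis.}
When the loop stops, $H$ is a $(2k-1)$-spanner. An edge leaves $H$ only when
it leaves $G$. Hence each insertion accounts for at most one addition to $H$,
and each deletion for at most one removal. The total recourse is therefore at
most $U$.

No step creates a cycle of length at most $2k$ in $H$, so the size follows
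from the classical Moore argument. Put $d=\lceil n^{1/k}\rceil$ and suppose
that $H$ has more than $dn$ edges. Repeatedly removing vertices of degree at
most $d$ leaves a nonempty subgraph of minimum degree at least $d+1$. From any
of its vertices there start at least $(d+1)d^{k-1}>n$ non-backtracking walks
of length $k$, and two of them end at the same vertex. This cannot happen in a
forest, so the union of these two walks contains a cycle. The cycle has at
most $2k$ edges, a contradiction. This proves Theorem~\ref{thm:general}.
\qed

\section{$3$-Spanner with Constant Recourse and Fast Update Time}
\label{sec:three}

Section~\ref{sec:static} turns any maximal packing into a $3$-spanner.
Section~\ref{sec:dynamic} keeps the packing maximal under updates.

\subsection{A Static Construction}\label{sec:static}

\noindent\textbf{Groups and Wedges.}
Let $V=\{1,\dots,n\}$ and $s=\lceil\sqrt n\rceil$. Fix a partition of $V$ into
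at most $s$ \emph{buckets} of at most $s$ vertices each. Write every edge as
$(v,u)$ with $v<u$. For a vertex $v$ and a bucket $B$, the edges $(v,u)$ with
$u\in B$ form a \emph{group}. The groups partition $E$. There are at most $ns$
of them, and each has at most $g=\min\{\Delta,s\}$ edges.

A \emph{wedge} is a pair of distinct edges $(v,u),(v,u')$ from one group. Its
\emph{base} is the pair $\{u,u'\}$. A base lies inside a bucket, so there are
at most $ns/2$ possible bases.

\runin{Packings.}
A \emph{packing} is a set $M$ of wedges, no two of which share an edge or a
base. An edge of $G$ is \emph{free} if it lies in no wedge of $M$. A base is
\emph{vacant} if no wedge of $M$ has it. A wedge is \emph{addable} if both its
edges are free and its base is vacant. The packing is \emph{maximal} if no
wedge is addable.

\runin{The Spanner.}
In each group that has a free edge, choose one free edge and call it the
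\emph{partner edge} of the group. Let $H$ consist of the partner edges and the
edges of the wedges in $M$.

\begin{lemma}\label{lem:static}
If $M$ is a maximal packing, then $H$ is a $3$-spanner of $G$ with at most
$2ns$ edges.
\end{lemma}
\begin{proof}
The graph $H$ has at most one partner edge per group and at most two packed
edges per base. This gives at most $2ns$ edges.

Let $(v,u)$ be an edge of $G$ outside $H$. It is free, so its group has a
partner edge $(v,c)$, and $c\ne u$. These two free edges form a wedge. The
wedge is not addable, so its base $\{c,u\}$ is not vacant. Thus $M$ contains a
wedge $(w,c),(w,u)$, and $v,c,w,u$ is a path of length three in $H$.
\end{proof}

\subsection{Maintaining the Packing via Local Repair}\label{sec:dynamic}

Initially $G$ and $M$ are empty. Each update is handled in four steps.

\begin{enumerate}
\item Apply the update to $G$. An inserted edge is free, and we call it
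\emph{released}. If a deleted edge lies in a wedge of $M$, remove that wedge
from $M$, and call its other edge and its base \emph{released}.
\item If there is a released edge and some addable wedge contains it, add one
such wedge to $M$.
\item If there is a released base and some addable wedge has it, add one such
wedge to $M$.
\item Keep every partner edge that is still present and free. Choose a new one
in each group that has a free edge but no partner edge.
\end{enumerate}
The wedges of $M$ are edge-disjoint, so Step~1 releases at most one edge and
at most one base.

\begin{lemma}[Maximality]\label{lem:maximal}
After every update, $M$ is a maximal packing.
\end{lemma}
\begin{proof}
Only addable wedges are added, so $M$ remains a packing. By induction, no
wedge was addable before the update. A wedge that is addable after Step~1 must
therefore contain the released edge or have the released base. Step~2 leaves
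no addable wedge of the first kind, and Step~3 leaves none of the second kind.
Enlarging $M$ never makes a wedge addable, so none is left at the end.
\end{proof}

\begin{lemma}[Recourse]\label{lem:recourse}
Every update changes at most $7$ edges of $H$.
\end{lemma}
\begin{proof}
Call an edge \emph{touched} if it is the updated edge, the released edge, or
an edge of a wedge added in Step~2 or~3. The updated edge, the released edge,
and the wedge of Step~2 comprise at most three edges, all in one group. So at
most five edges are touched, and they lie in at most two groups. An untouched
edge cannot leave $H$, and it can enter $H$ only as the new partner edge of
one of these two groups.
\end{proof}

\runin{Data Structures.}
We use two arrays of size $O(ns)$, one indexed by groups and one by bases. A
group stores the list of its edges and its partner edge. A base stores whether
it is vacant. An edge stores the wedge of $M$ that contains it, if there is
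one. Finally, every wedge with two free edges has a record, which is linked
into three doubly linked lists: one for each of its edges and one for its
base. A record can be created or unlinked in $O(1)$ time.

\begin{lemma}[Worst-case Update Time]\label{lem:time}
Every update takes $O(g)$ time.
\end{lemma}
\begin{proof}
We locate a deleted edge by scanning its group. When an edge becomes free, we
scan its group and create a record for each other free edge there. When a free
edge is packed or deleted, we unlink the fewer than $g$ records on its list.
Each of these operations takes $O(g)$ time, and an update performs $O(1)$ of
them.

Step~2 scans the list of the released edge for a record whose base is vacant,
in $O(g)$ time. In Step~3, if the released base is vacant, then every record
on its list is addable. We take the first one, if any, in $O(1)$ time. Step~4
scans the at most two groups that contain a touched edge.
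\end{proof}

Lemmas~\ref{lem:static} and~\ref{lem:maximal} give the stretch and the size,
Lemma~\ref{lem:recourse} gives the recourse, and Lemma~\ref{lem:time} gives
the update time. This proves Theorem~\ref{thm:three}. \qed

\runin{Remark.}
Setting up the two arrays takes $O(n^{1.5})$ time. To start from a graph with
$m$ edges, insert them during preprocessing, in $O(m\sqrt n)$ further time.
The bounds of Theorem~\ref{thm:three} hold for each update separately, so they
are unaffected.

\section{Conclusion}

For stretch $3$, making the witnesses edge-disjoint removes the load-balancing
problem behind the earlier proofs. What remains is to maintain a maximal
packing, and this takes constant recourse per update. Two questions are left.
Can Theorem~\ref{thm:general} be achieved with constant, or even
polylogarithmic, worst-case recourse for $k\ge3$? Can a $3$-spanner with
$\Otil(n^{1.5})$ edges be maintained against an adaptive adversary in update
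time polynomially smaller than $\sqrt n$?

\end{document}
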